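\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{assumption}{Assumption v0}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A Short Proof of Stochastic Stability\\ in a Process of Team Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Boncinelli, Muscillo and Pin showed that, when myopic agents form teams under time constraints and make rare errors, the \emph{stochastically stable} states are exactly the feasible states with the largest number of projects. We give a short, self-contained proof. It uses one estimate on transition probabilities and the fact that, in a stationary regime, as much probability enters a set of states as leaves it. Recurrent classes, rooted trees and stochastic potentials are not needed. The same argument gives the order of magnitude of the long-run probability of every state, and covers error rates that depend on the state and on time.
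\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the main result of \citet[Proposition 3]{BMP}, henceforth BMP.

In their model, agents with limited time carry out projects in teams. Opportunities arrive at random and are taken whenever they are feasible. Errors, which have a small probability $\epsilon$, dissolve projects and may also create them. The result is that, as $\epsilon\to0$, a state keeps positive long-run probability if and only if no feasible state has more projects.

The original proof identifies the recurrent classes of the dynamics without errors and computes the resistances between them. It then applies the characterization of stochastic stability by minimal rooted trees, which rests on the Markov chain tree formula and on a reduction from trees on states to trees on recurrent classes. Finally, it compares trees by reversing paths.

We keep the count of the errors needed to go from one state to another, and replace all the rest by one observation. Let $\mu$ be the stationary distribution, let $|x|$ be the number of projects in state $x$, and rank the states by $\mu(x)\epsilon^{|x|}$. Two consecutive values in this ranking can differ only by a bounded factor, because otherwise the states above the gap would lose more probability than they receive. So $\mu(x)$ is of order $\epsilon^{L-|x|}$, where $L$ is the largest feasible number of projects. This gives both directions of the result at once.

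Section \ref{sec:lit} reviews related work, and Section \ref{sec:model} recalls the model. Section \ref{sec:ss} describes the dynamics and contains the whole proof. Section \ref{sec:concl} concludes, and the Appendix treats variants of the error process.

\section{Literature}\label{sec:lit}

Stochastic stability was developed by \citet{FY}, \citet{KMR} and \citet{Young}, and was applied to networks by \citet{JW}. The characterization by rooted trees is Theorem 4 of \citet{Young}, which builds on \citet{FW}. The result studied here extends one of \citet{BP} on maximum matchings. The only earlier proof of it that we know is that of BMP. The exponent in our Lemma \ref{lem:Q}, and the path that attains it, come from their computation of resistances.

It is well known in the theory of simulated annealing that a potential determines the exponential order of the stationary distribution when the costs of opposite transitions differ by the increment of that potential (see \citealp{Catoni}, and \citealp{JS} for learning in games). It is also known that changing transition probabilities by bounded factors changes stationary probabilities by bounded factors \citep{OC,BL}. The bounds in Proposition \ref{prop:main} could be derived from Lemma \ref{lem:Q} with such a comparison theorem, or with the tree formula. We use none of these results.

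The closest work in method is that of \citet{CK}. They show that orders of recurrence in time-inhomogeneous chains balance across every cut, and deduce for simulated annealing that order plus cost is constant on connected sets of recurrent states. We owe to them the idea of recovering a potential from balance across cuts; the balance identity itself is classical \citep[Chapter 1]{Kelly}. Our contribution is a short route to the theorem of BMP. After averaging the chain over a fixed number of periods, every pair of states is joined in both directions by transitions of known order, and one pair across each cut is then all that has to be examined.

\section{Model}\label{sec:model}

\subsection{Projects and states}

There is a finite set $N$ of agents, with a vector $\mathbf w$ of positive integer time endowments, and a finite set of activities. A \emph{project} is a pair $p=(a,\mathbf t)$, where $a$ is an activity and the \emph{team} $\mathbf t\le\mathbf w$ is a vector of non-negative integer time contributions. Its members are the agents $i$ with $t_i>0$. Let $P$ be the set of available projects, and let $m=|P|\ge1$.

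A \emph{state} is a set $x\subseteq P$ in which no activity is assigned to two teams. It is \emph{feasible} if $\sum_{(a,\mathbf t)\in x}\mathbf t\le\mathbf w$. We write $X$ for the set of feasible states. The only property of $X$ that we use is that \emph{every subset of a feasible state is feasible}.

Agent $i$ has utility $u_i(x)$ in state $x$. BMP impose the following condition.

\begin{assumption}
If $p\notin x$ and $x\cup\{p\}\in X$, then $u_i(x\cup\{p\})>u_i(x)$ for every member $i$ of $p$.
\end{assumption}

Thus myopic agents accept every feasible project and never drop one on purpose. Utilities play no other role.

\subsection{States with the maximum number of projects}

We set
\[
L=\max_{x\in X}|x|,\qquad \mathcal L=\{x\in X:|x|=L\}.
\]
A state to which no project can be added need not belong to $\mathcal L$, as a smaller version of Example 1 of BMP shows.

\begin{example}\label{ex:line}
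Four agents have one unit of time each. There are three projects $p_1,p_2,p_3$, with distinct activities, and $p_i$ takes one unit from each of agents $i$ and $i+1$. Nothing can be added to $\{p_2\}$, but the only state in $\mathcal L$ is $\{p_1,p_3\}$. \qed
\end{example}

\section{Stochastic stability}\label{sec:ss}

\subsection{Dynamics and a preliminary estimate}\label{sec:dyn}

In each period of the \emph{myopic team-wise dynamics}, one project is drawn from a fixed distribution that gives every project probability at least $q>0$. It is added to the state if it is absent and the result is feasible. Otherwise the draw has no effect.

After the draw, each project in $P$ is \emph{hit} by an error with probability $\epsilon\in(0,1/2]$. All draws and hits are independent. An existing project that is hit disappears. Under the \emph{uniform destructive perturbation scheme}, hits on absent projects are ignored. Under the \emph{uniform perturbation scheme}, absent projects that are hit are formed, subject to feasibility.\footnote{Conflicts between projects hit in the same period may be settled by any fixed rule, possibly random, that does not depend on $\epsilon$. BMP do not specify whether the draw or the errors come first. The Appendix shows that the stochastically stable states do not depend on this choice.}

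Fix either scheme, let $M$ be the transition matrix on $X$, and define
\[
Q=\frac{I+M+\dots+M^m}{m+1}.
\]

\begin{lemma}\label{lem:Q}
There are constants $0<c\le C$, independent of $\epsilon$, such that
\[
c\,\epsilon^{|x\setminus y|}\le Q(x,y)\le C\,\epsilon^{|x\setminus y|}
\qquad\text{for all }x,y\in X.
\]
\end{lemma}

\begin{proof}
To pass from $x$ to $y$ in at most $m$ periods, each project of $x\setminus y$ must be hit during the first $m$ periods. These events are independent, and each has probability at most $m\epsilon$. So the upper bound holds with $C=m^m$.

For the lower bound, remove the projects of $x\setminus y$ one per period, by drawing the project and hitting it and no other. Then add the projects of $y\setminus x$ one per period, by drawing the project and hitting none. Every state on the way is a subset of $x$ or of $y$, hence feasible, and at most $m$ periods are used. Each removal has probability at least $q2^{-m}\epsilon$, and each addition at least $q2^{-m}$. So we can take $c=(q2^{-m})^m/(m+1)$.
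\end{proof}

\subsection{Stochastically stable states}

Since $Q$ is positive, $M$ is irreducible and has a unique stationary distribution $\mu^\epsilon$. A state $x$ is \emph{stochastically stable} if $\lim_{\epsilon\to0}\mu^\epsilon(x)>0$, and $SS$ is the set of such states.\footnote{The limit exists. The entries of $M$ are polynomials in $\epsilon$, so by Cramer's rule $\mu^\epsilon(x)$ is a rational function of $\epsilon$, and it is bounded.}

\begin{proposition}\label{prop:main}
Consider a team formation model with Assumption v0 and the myopic team-wise dynamics, under either perturbation scheme. There is a constant $K$, independent of $\epsilon$, such that
\begin{equation}\label{eq:main}
\frac{\epsilon^{L-|x|}}{K|X|}\le\mu^\epsilon(x)\le K\epsilon^{L-|x|}
\qquad\text{for all }x\in X.
\end{equation}
In particular, $SS=\mathcal L$.
\end{proposition}

\begin{proof}
Write $\mu=\mu^\epsilon$, and put $f(x)=\mu(x)\epsilon^{|x|}$ and $F(x,y)=\mu(x)Q(x,y)$. Since $Q$ is stochastic and $\mu Q=\mu$,
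\begin{equation}\label{eq:balance}
\sum_{y\in X}F(x,y)=\sum_{y\in X}F(y,x)\qquad\text{for all }x\in X.
\end{equation}
By Lemma \ref{lem:Q} and the identity $|x\setminus y|+|x\cap y|=|x|$,
\begin{equation}\label{eq:flow}
c\,f(x)\le\epsilon^{|x\cap y|}F(x,y)\le C f(x)\qquad\text{for all }x,y\in X.
\end{equation}

List the states so that $f(x_1)\ge f(x_2)\ge\dots\ge f(x_{|X|})$. Fix $1\le k<|X|$ and let $S=\{x_1,\dots,x_k\}$. Summing \eqref{eq:balance} over $x\in S$ and cancelling the terms with $y\in S$, we get
\[
\sum_{x\in S,\;y\notin S}\bigl(F(x,y)-F(y,x)\bigr)=0.
\]
Hence $F(x,y)\le F(y,x)$ for some $x\in S$ and $y\notin S$. For this pair, \eqref{eq:flow} gives $c\,f(x)\le Cf(y)$, and so
\[
c\,f(x_k)\le c\,f(x)\le Cf(y)\le Cf(x_{k+1}).
\]
As this holds for every $k$, we have $\max f\le K\min f$, with $K=(C/c)^{|X|-1}$.

Now $\min f\le\epsilon^L$, because some state has $L$ projects. Also $\max f\ge\epsilon^L/|X|$, because some state has probability at least $1/|X|$. Therefore $\epsilon^L/(K|X|)\le f(x)\le K\epsilon^L$ for every $x$, which is \eqref{eq:main}. As $\epsilon\to0$, it follows that $\mu^\epsilon(x)$ stays bounded away from zero if $|x|=L$, and tends to zero otherwise.
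\end{proof}

In words, each project that a state lacks relative to the maximum costs one factor of $\epsilon$ in long-run probability. It makes no difference whether further projects could be added to the state. In Example \ref{ex:line}, both $\{p_1\}$ and $\{p_2\}$ have probability of order $\epsilon$, although only the second is absorbing in the absence of errors.

The example also shows why we average over several periods. Under the destructive scheme the process can fall from $\{p_1,p_3\}$ to the empty state in one period, but it cannot return in one. So $M$ is not reversible, and Lemma \ref{lem:Q} would be false with $M$ in place of $Q$.

\section{Conclusions and future research}\label{sec:concl}

The selection of the states with the most projects follows from two facts. Moving from $x$ to $y$ takes $|x\setminus y|$ errors, and stationary flows balance. The argument applies to any non-empty family of subsets of a finite set that is closed under taking subsets.

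We have not tried to optimize $K$, which is very large. It would be useful to know, for particular technologies, how small $\epsilon$ must be before $\mathcal L$ carries most of the probability. Our bounds also do not say how the limit distribution is divided among the states of $\mathcal L$.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\setcounter{proposition}{0}
\renewcommand{\theproposition}{\Alph{proposition}}

\section{Robustness with respect to the error process}

This appendix is not used in the proof of Proposition \ref{prop:main}.

\subsection{Timing within a period}

Let $D$ and $E$ be the transition matrices of the draw and of the errors, so that $M=DE$. If errors come first, the transition matrix is $ED$. If $\nu^\epsilon$ is stationary for $ED$, then $\nu^\epsilon E$ is stationary for $DE$, and so equals $\mu^\epsilon$. Since $E\to I$ as $\epsilon\to0$, the distributions $\nu^\epsilon$ and $\mu^\epsilon$ have the same limit.

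One may also let the draw and the errors act simultaneously on the state at the start of the period, with conflicts between new projects settled by a fixed rule. The proofs in Section \ref{sec:ss} then apply word for word.

\subsection{Error rates that depend on state and time}

BMP remark in a footnote that error probabilities may vary with the project, the state and the time, provided that they all have the same order. There need not be a stationary distribution in this case, but our proof applies to time averages.

Keep the timing of Section \ref{sec:dyn}, and let $x^s$ be the state at time $s$. Suppose that, given the past, project $p$ is hit in the next period with probability $\eta(p,x^s,s,\epsilon)$, independently of the draw and of the other projects. Suppose also that $\alpha\epsilon\le\eta\le\beta\epsilon$, for constants $0<\alpha\le1\le\beta$.

\begin{proposition}
There is a constant $K$ such that, for every $0<\epsilon\le1/(2\beta)$ and every initial distribution, the bounds \eqref{eq:main} hold for every limit point $\mu$, as $H\to\infty$, of the distributions $\frac1H\sum_{s=0}^{H-1}\Pr(x^s=\cdot)$.
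\end{proposition}

\begin{proof}
Generate the errors from independent uniform variables $U_{p,s}$ on $[0,1]$, with a hit when $U_{p,s}\le\eta(p,x^s,s,\epsilon)$. A hit requires $U_{p,s}\le\beta\epsilon$, and these events are independent. Moreover, in every period each project is hit with conditional probability at least $\alpha\epsilon$, and spared with conditional probability at least $1/2$. So the proof of Lemma \ref{lem:Q} applies from any starting time, with constants $\alpha^m c$ and $\beta^m C$.

Take a sequence of horizons $H$ along which the averages converge to $\mu$, and a subsequence along which all the limits
\[
F(x,y)=\lim_H\frac1{H(m+1)}\sum_{s=0}^{H-1}\sum_{j=0}^m\Pr(x^s=x,\;x^{s+j}=y)
\]
exist. Both marginals of $F$ equal $\mu$, since shifting time by $j\le m$ changes an average by at most $m/H$. Hence \eqref{eq:balance} holds. Conditioning on $x^s=x$ gives \eqref{eq:flow}, with $f(x)=\mu(x)\epsilon^{|x|}$ and the new constants. The rest of the proof of Proposition \ref{prop:main} uses only these two relations and the fact that $\mu$ is a probability distribution.
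\end{proof}

\end{document}
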